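\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The critical dimension for closed-loop lattice games]{Closed-Loop Linear-Quadratic Games on Lattices: Global Well-Posedness and the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed-loop Nash equilibria of shift-invariant linear-quadratic games on $\Z^d$ with nonnegative costs and undirected interactions of finite range. If $d\le2$, the Nash system with infinitely many players is solvable on every time horizon, and feedback gains and correlations decay exponentially. No monotonicity or smallness is needed. If $d\ge3$, this fails even for strongly displacement monotone games: the equilibrium on a large torus can have long-range order, with a cost per player proportional to the number of players. For interactions decaying like $|k|^{-d-\sigma}$, all such games are globally solvable if and only if $d\le\min(2,\sigma)$.
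\end{abstract}

\maketitle

\section{Introduction}

Fix a horizon $T>0$ and place one player at each site of $\Lambda$, which is either the lattice $\Z^d$ or the torus $\Lambda_N:=(\Z/N\Z)^d$. The game is described by two symmetric nonnegative definite matrices $Q$ and $G$ indexed by $\Lambda$. We write $M[x]:=\sum_{j,k}M_{jk}x_jx_k$ and $(\tau_ix)_k:=x_{i+k}$. Player $i$ controls the real-valued state
\[
dX^i_t=\alpha^i_t\,dt+dB^i_t,
\]
where the $B^i$ are independent Brownian motions. She observes all the states and minimizes
\[
J^i:=\frac12\,\E\Big[\int_0^T\big(|\alpha^i_t|^2+Q[\tau_iX_t]\big)\,dt+G[\tau_iX_T]\Big].
\]
The equilibrium feedbacks are $\alpha^i=-D_iu^i$, where the value functions solve the Nash system
\begin{equation}\label{nash}
\left\{\begin{aligned}
&-\partial_tu^i-\tfrac12\Delta u^i+\tfrac12|D_iu^i|^2+\sum_{j\ne i}D_ju^j\,D_ju^i=\tfrac12Q[\tau_ix],\\
&u^i(T,x)=\tfrac12G[\tau_ix].
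\end{aligned}\right.
\end{equation}
Even if each cost involves only neighboring sites, each feedback depends on the whole configuration. The problem is to decide whether the influence of distant players stays small, uniformly in $N$ and on an arbitrary horizon, so that \eqref{nash} can be solved on $\Z^d$.

Lacker and Soret \cite{LS} gave the first positive answer, for a flocking game on transitive graphs. There $Q=0$, and $G$ is the squared distance from a player to the average of her neighbors. Feng, Fouque and Ichiba \cite{FFI} solved related games on directed chains. The closest work to ours is that of Cirant and Redaelli \cite{CR}, who treat general shift-invariant costs on $\Z$. They prove solvability with decay estimates for short horizons; see also \cite{R1} for nonlinear costs. On long horizons they require the interactions to be one-sided and of a ``strongly gathering'' type. For general undirected interactions the long-time problem has, to our knowledge, remained open, already on the two-sided chain.

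Where interactions are weak, long-time estimates come from \emph{displacement monotonicity}, a condition from the theory of mean field games \cite{Ahuja,GMMZ}. For our terminal cost, its strong form reads
\begin{equation}\label{mon}
\sum_{i,k}G_{0k}\,x_ix_{i+k}\ge\e\sum_ix_i^2\qquad\text{for some }\e>0\text{ and all }x\in\ell^2(\Lambda).
\end{equation}
Conditions of this kind give bounds on the Nash system which are uniform in the number of players, under a mean-field-like scaling \cite{CR,CJR,R2}. The decay of influence on sparse graphs is studied in \cite{CR2,NT}, which as far as we know do not cover closed-loop equilibria on long horizons. One could therefore expect monotonicity to be the decisive hypothesis on a lattice too.

Our main result is that the decisive quantity is the dimension. Suppose that the costs are invariant under the reflection $k\mapsto-k$, and that their coefficients decay like $|k|^{-d-\sigma}$ in each index. We prove that \emph{all such games on $\Z^d$ are solvable, with summable coefficients, on all horizons if and only if}
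\begin{equation}\label{crit}
d\le\min(2,\sigma).
\end{equation}
For finite range the condition is $d\le2$, and the decay is exponential. The positive part (Theorem \ref{thm-global}) allows arbitrary nonnegative running and terminal costs. The negative part (Theorem \ref{thm-cond}) holds within the class \eqref{mon}. In our example the states of all $N^d$ players share a random component with variance of order $N^d$, although there is no common noise. The open-loop equilibrium of the same game has bounded costs.

We also show that the transition is sharp for every game, undirected or not (Theorem \ref{thm-sharp}). There is a critical horizon $T_c\in(0,\infty]$. Below it, gains and covariances decay at the rate of the data. From $T_c$ on, the covariances are not summable uniformly in $N$.

The proofs rest on the Fourier symbol $\hat z(s,\xi)$ of the backward equilibrium flow, where $s$ is the time to go. In the flocking game this symbol is affine in that of the Laplacian, and the solution in \cite{LS} is expressed through its geometric mean. In general there is no formula. We show that $\hat z$ nevertheless keeps the regularity of the data, so a singularity can only be a zero of $\hat z$. For undirected games, a dissipation identity for the gain of a player on her own state yields
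\begin{equation}\label{ir-intro}
\int_{\T^d}\frac{d\xi}{\hat z(s,\xi)}\le C.
\end{equation}
Under \eqref{crit}, this is incompatible with a zero. The last step is borrowed from statistical mechanics: \eqref{ir-intro} plays the role of an infrared bound \cite{FSS}, the positive result is an analogue of the Mermin--Wagner theorem \cite{MW}, and the condensation resembles that of the spherical model \cite{BK}. Condition \eqref{crit} is the Chung--Fuchs criterion \cite{CF} for recurrence of the random walk with steps decaying like $|k|^{-d-\sigma}$.

Section \ref{sec-prelim} fixes the setting. Section \ref{sec-apriori} contains the a priori estimates, and Section \ref{sec-sharp} the critical horizon. Global well-posedness is proved in Section \ref{sec-global}, and the counterexample is built in Section \ref{sec-cond}.

\section{Preliminaries}\label{sec-prelim}

\subsection{The weighted convolution algebras}

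Let $\delta$ be the unit mass at $0$. For $u\in\ell^1(\Lambda)$, set
\[
\check u_k:=u_{-k},\qquad \hat u(\xi):=\sum_ku_ke^{\mathrm ik\cdot\xi}.
\]
The frequency $\xi$ ranges over $\T^d=[-\pi,\pi)^d$ if $\Lambda=\Z^d$, and over $\T^d\cap\frac{2\pi}N\Z^d$ if $\Lambda=\Lambda_N$. We denote the normalized average over frequencies by $\la\cdot\ra$, or by $\la\cdot\ra_\infty$ and $\la\cdot\ra_N$ when both appear. Thus
\[
u_0=\la\hat u\ra,\qquad u\cdot\check v=(u*v)_0=\la\hat u\hat v\ra .
\]
Matrices are convolved as functions on $\Lambda\times\Lambda$. If $u$ is real and $M$ is nonnegative definite, then so is $(u\otimes u)*M$.

A \emph{weight} with constant $C_\omega$ is an even function $\omega:\Lambda\to(0,\infty)$ with
\[
\omega_0\ge1,\qquad\sum_k\omega_k\le C_\omega,\qquad\omega*\omega\le C_\omega\,\omega .
\]
These are the self-controlled sequences of \cite{CR}. We set
\[
\|u\|_\omega:=\sup_k\frac{|u_k|}{\omega_k},\qquad\|M\|_\omega:=\sup_{j,k}\frac{|M_{jk}|}{\omega_j\omega_k}.
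\]
Convolution is a bounded bilinear operation for both norms, and they control the $\ell^1$ norms. The constants depend only on $C_\omega$.

Fix $\sigma>0$ and let $\beta_k:=(1+|k|)^{-d-\sigma}$ on $\Z^d$. Since one of $|j|$ and $|k-j|$ is at least $|k|/2$,
\begin{equation}\label{tame}
\|u*v\|_\beta\le C\big(\|u\|_\beta\|v\|_{\ell^1}+\|u\|_{\ell^1}\|v\|_\beta\big).
\end{equation}
In particular $\beta$ is a weight. So is $e^{-\phi}\beta$, with the same constant, whenever $\phi\ge0$ is even and subadditive with $\phi(0)=0$.

The periodization $(\pi_Nu)_j:=\sum_{n\in\Z^d}u_{j+Nn}$ is applied to matrices in both indices. It preserves convolutions and nonnegative definiteness, and it restricts symbols to the discrete frequencies. If $\omega$ is a weight on $\Z^d$, then $\omega^N:=\pi_N\omega$ is a weight on $\Lambda_N$ with the same constant, and $\|\pi_N\cdot\|_{\omega^N}\le\|\cdot\|_\omega$. The number $\beta^N_j$ is comparable to $(1+\operatorname{dist}(j,0))^{-d-\sigma}$, uniformly in $N$.

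\subsection{The games and the Riccati equation}

\begin{assum}\label{assum}
$Q$ and $G$ are real symmetric nonnegative definite matrices on $\Z^d$, and $\|Q\|_\beta+\|G\|_\beta<\infty$. The game on $\Lambda_N$ has data $\pi_NQ$ and $\pi_NG$.
\end{assum}

\begin{defn}
The game is \emph{undirected} if $Q_{-j,-k}=Q_{jk}$ and $G_{-j,-k}=G_{jk}$ for all $j,k$. It has \emph{finite range} if $Q$ and $G$ are finitely supported.
\end{defn}

A game of finite range satisfies the decay condition for every $\sigma$. In statements that hold for both choices of $\Lambda$, the letters $Q,G$ denote the data on $\Lambda$.

As in \cite{CR}, a quadratic ansatz reduces \eqref{nash} to one matrix equation in the time to go $s=T-t$:
\begin{equation}\label{ric}
\dot P=Q+f\otimes f-(f\otimes\delta+\delta\otimes f)*P,\qquad f_k:=P_{k0},\qquad P(0)=G.
\end{equation}
The right-hand side is a continuous quadratic map on $\ell^1(\Lambda\times\Lambda)$, and also for each norm $\|\cdot\|_\omega$ in which the data are bounded. In each of these spaces \eqref{ric} therefore has a unique maximal solution, which continues as long as its norm stays bounded. By uniqueness, $P$ is symmetric.

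\begin{lem}\label{lem-verif}
Let $P\in C^1([0,T];\ell^1(\Lambda\times\Lambda))$ solve \eqref{ric}.

(i) The functions $u^i(t,x):=\frac12P(T-t)[\tau_ix]+\frac12\int_0^{T-t}\tr P(s)\,ds$ solve \eqref{nash} for bounded $x$. The feedbacks $\alpha^i(t,x):=-f(T-t)\cdot\tau_ix$ form a Nash equilibrium from every initial time and every bounded initial state.

(ii) If $\Lambda$ is finite, this is the only classical solution of \eqref{nash} whose gradients grow at most linearly in $x$.
\end{lem}

The standard proof is in Appendix \ref{app}. We call this profile \emph{the equilibrium}, and from now on we start it from $X_0=0$.

\subsection{The equilibrium flow}

Given a solution of \eqref{ric}, define
\[
z(s):=\exp_*\Big(\int_0^sf\Big),\qquad w(s):=\exp_*\Big(-\int_0^sf\Big),
\]
where $\exp_*$ is the exponential for convolution. Also set
\[
R:=(z\otimes z)*P,\qquad a:=P_{00}=f_0 .
\]
Then $z*w=\delta$, $\dot z=f*z$ and $P=(w\otimes w)*R$. Equation \eqref{ric} becomes
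\begin{equation}\label{R}
R(s)=G+\int_0^s\big[(z\otimes z)*Q+\dot z\otimes\dot z\big](r)\,dr .
\end{equation}
Hence $R$ is nonnegative definite. Since $\sum_kz_{k-l}w_{-k}=\delta_l$, we have $R\check w=z*f$, and so
\begin{equation}\label{zdot}
\dot z=R\check w,\qquad a=R[\check w]\ge0 .
\end{equation}

The equilibrium state solves a linear equation. Explicitly,
\[
X^j_t=\sum_k\int_0^t\mu_k(t,r)\,dB^{j+k}_r,\qquad\mu(t,r):=z(T-t)*w(T-r).
\]
Its covariance $\Sigma_j(t):=\Cov(X^0_t,X^j_t)$ therefore satisfies
\begin{equation}\label{cov}
\Sigma(t)=\int_0^t(\mu*\check\mu)(t,r)\,dr,\qquad\hat\Sigma(T,\xi)=\int_0^T\frac{ds}{|\hat z(s,\xi)|^2}.
\end{equation}
Where needed, a superscript $N$ marks objects on $\Lambda_N$.

\section{The a priori estimates on the flow}\label{sec-apriori}

The results of this section and the next do not require the game to be undirected.

\begin{prop}\label{prop-apriori}
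Let $\omega$ be a weight on $\Lambda$, and let $Q,G$ be nonnegative definite and bounded in $\|\cdot\|_\omega$. Let $P$ solve \eqref{ric} for this norm on $[0,S)$, with $S\le T$. Then on $[0,S)$,
\begin{equation}\label{apriori}
\int_0^sa(r)\,dr+\|R(s)\|_\omega+\|z(s)\|_\omega\le C,\qquad\|\dot z(s)\|_\omega^2\le C\,a(s),
\end{equation}
where $C$ depends only on $T$, $C_\omega$, $\|Q\|_\omega$ and $\|G\|_\omega$.
\end{prop}

\begin{proof}
Set $A(s):=\int_0^sa$. Since $R$ is nonnegative definite, $\|R\|_\omega=\sup_kR_{kk}/\omega_k^2$. By \eqref{zdot} and the Cauchy--Schwarz inequality for the form $R$,
\begin{equation}\label{CS}
\dot z_k^2\le R_{kk}\,R[\check w]=a\,R_{kk}.
\end{equation}
By \eqref{R}, we also have $(z_k-\delta_k)^2\le s\int_0^s\dot z_k^2\le sR_{kk}$. Thus
\[
\|z\|_\omega^2\le2+2T\|R\|_\omega .
\]
Inserting these two bounds in the diagonal entries of \eqref{R} gives
\[
\|R(s)\|_\omega\le C+\int_0^s\big(C+a(r)\big)\|R(r)\|_\omega\,dr .
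\]
By Gr\"onwall's inequality, $\|R\|_\omega\le Ce^{A}$, and therefore $\|z\|_\omega\le Ce^{A/2}$.

On the other hand, $\log|\hat z(s,\xi)|=\operatorname{Re}\int_0^s\hat f(r,\xi)\,dr$ and $\la\hat f\ra=a$. Consequently
\begin{equation}\label{logdet}
A=\la\log|\hat z|\ra\le\log\|z\|_{\ell^1}\le C+\tfrac12A .
\end{equation}
So $A\le2C$, which gives the first estimate. The second follows from \eqref{CS}.
\end{proof}

\begin{lem}\label{lem-finite}
Under Assumption \ref{assum}, equation \eqref{ric} on $\Lambda_N$ has a solution $P^N$ on $[0,\infty)$ for every $N$.
\end{lem}

\begin{proof}
On a bounded interval of existence, $|\hat z|\le C$ by \eqref{apriori}. By \eqref{logdet}, the product of $|\hat z|$ over the $N^d$ frequencies equals $e^{N^dA}\ge1$. Hence $|\hat z|\ge C^{1-N^d}$. Thus $w$ stays bounded, and so does $P=(w\otimes w)*R$.
\end{proof}

\section{The critical horizon}\label{sec-sharp}

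Let $[0,T_c)$ be the maximal interval of existence of \eqref{ric} on $\Z^d$ for the norm $\|\cdot\|_\beta$. We first identify the only possible singularity.

\begin{lem}\label{lem-zero}
Let Assumption \ref{assum} hold and suppose that $T_c<\infty$. Then $z$ extends to $[0,T_c]$, continuously for $\|\cdot\|_\beta$. Moreover, there is $\xi_0\in\T^d$ such that
\begin{equation}\label{zero}
|\hat z(s,\xi_0)|^2\le C\,(T_c-s),\qquad0\le s\le T_c .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{apriori}, $\int_0^{T_c}\|\dot z\|_\beta^2\,ds<\infty$. This gives the extension. It also gives \eqref{zero} at any zero $\xi_0$ of $\hat z(T_c,\cdot)$.

Suppose that there is no zero. By Wiener's lemma, $z(T_c)$ is invertible in $\ell^1(\Z^d)$. Inversion is continuous, so $\|w\|_{\ell^1}$ is bounded on $[0,T_c)$. Since $\dot w=-\dot z*w*w$, estimate \eqref{tame} yields
\[
\|\dot w\|_\beta\le C\|\dot z\|_\beta\big(1+\|w\|_\beta\big).
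\]
By Gr\"onwall's inequality, $\|w\|_\beta$ is bounded. Then $P=(w\otimes w)*R$ is bounded in $\|\cdot\|_\beta$ on $[0,T_c)$, which contradicts maximality.
\end{proof}

\begin{thm}\label{thm-sharp}
Let Assumption \ref{assum} hold.

(i) Let $T<T_c$. Then \eqref{ric} on $\Z^d$ has a unique solution $P\in C^1([0,T];\ell^1)$. Put $\omega=\beta$ and $\e_N=N^{-d-\sigma}$. For all $N$ and all $s,t\in[0,T]$,
\begin{gather}
\|P(s)\|_\omega+\|\Sigma(t)\|_\omega+\|P^N(s)\|_{\omega^N}+\|\Sigma^N(t)\|_{\omega^N}\le C,\label{decay}\\
\|P^N(s)-\pi_NP(s)\|_{\omega^N}+\|\Sigma^N(t)-\pi_N\Sigma(t)\|_{\omega^N}\le C\e_N,\label{conv}
\end{gather}
with $C$ independent of $N$. If the game has finite range, the same holds with $\omega_k=e^{-\kappa|k|}\beta_k$ and $\e_N=e^{-\kappa N}$, for some $\kappa>0$.

(ii) Let $T\ge T_c$. Then \eqref{ric} on $\Z^d$ has no solution in $C^1([0,T];\ell^1)$, and
\[
\lim_{N\to\infty}\sum_{j\in\Lambda_N}|\Sigma^N_j(T)|=\infty .
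\]
\end{thm}

\begin{proof}
{\it Step 1. Decay on $\Z^d$.} Let $T<T_c$. Existence, uniqueness and the bound on $\|P\|_\beta$ follow from the definition of $T_c$.

Suppose now that the range is finite. For $L>0$, the weight $e^{-\min(|k|,L)}\beta_k$ is equivalent to $\beta$. Its constant, and the corresponding norms of $Q$ and $G$, are bounded independently of $L$. Applying Proposition \ref{prop-apriori} and letting $L\to\infty$, we obtain on $[0,T]$
\[
|z_k|\le Ce^{-|k|},\qquad|R_{jk}|\le Ce^{-|j|-|k|}.
\]
So the functions $\hat z(s,\cdot)$ are holomorphic and uniformly bounded in a complex neighborhood of $\T^d$. They are bounded away from zero on $\T^d$, uniformly in $s\in[0,T]$. By the Cauchy estimates, the same is true in a smaller neighborhood. Hence $|w_k|\le Ce^{-2\kappa|k|}$ for some $\kappa\in(0,\frac12)$, and $P=(w\otimes w)*R$ is bounded in $\|\cdot\|_\omega$ for $\omega_k=e^{-\kappa|k|}\beta_k$.

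In both cases, the bound on $\Sigma$ follows from \eqref{cov}.

{\it Step 2. Comparison with the torus.} Periodization preserves convolutions. Thus $\pi_NP$ satisfies the equation on $\Lambda_N$, except that $\pi_Nf$ appears in place of the column $(\pi_NP)_{\cdot\,0}$. The difference between the two is
\[
\Big|\sum_{n}\sum_{n'\ne0}P_{j+Nn,\,Nn'}\Big|\le\|P\|_\omega\,\omega^N_j\sum_{n'\ne0}\omega_{Nn'}\le C\e_N\,\omega^N_j .
\]
So $\pi_NP$ solves the equation on $\Lambda_N$ up to an error $O(\e_N)$ in $\|\cdot\|_{\omega^N}$, with the correct initial value. The right-hand side of \eqref{ric} is Lipschitz on bounded sets for this norm, uniformly in $N$. Gr\"onwall's inequality therefore gives $\|P^N-\pi_NP\|_{\omega^N}\le C\e_N$ as long as this distance is at most $1$. For large $N$, this covers all of $[0,T]$. The finitely many remaining $N$ are covered by Lemma \ref{lem-finite}.

It follows that $\|f^N-\pi_Nf\|_{\omega^N}\le C\e_N$. The map $\exp_*$ commutes with $\pi_N$ and is Lipschitz on bounded sets, uniformly in $N$. Formula \eqref{cov} now gives the remaining bounds in \eqref{decay} and \eqref{conv}.

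{\it Step 3. Proof of (ii).} A solution in $C^1([0,T];\ell^1)$ would coincide with $P$ on $[0,T_c)$. It would give $\hat z(T_c,\cdot)=\exp\int_0^{T_c}\hat f$, which has no zero. This contradicts Lemma \ref{lem-zero}.

Next, choose discrete frequencies $\xi_N\to\xi_0$, and let $T'<T_c$. By Step 2, $\hat z^N(s,\xi_N)\to\hat z(s,\xi_0)$ uniformly on $[0,T']$. By \eqref{cov} and \eqref{zero},
\[
\liminf_{N\to\infty}\sum_j|\Sigma^N_j(T)|\ge\liminf_{N\to\infty}\hat\Sigma^N(T,\xi_N)\ge\int_0^{T'}\frac{ds}{C(T_c-s)} .
\]
The last integral diverges as $T'\uparrow T_c$.
\end{proof}

\section{The global well-posedness}\label{sec-global}

We now use the reflection symmetry. The following estimates hold in every dimension, on $\Z^d$ and on the tori.

\begin{prop}\label{prop-ir}
Let Assumption \ref{assum} hold and let the game be undirected. On the interval of existence of \eqref{ric}, the symbol $\hat z$ is real and positive, and
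\begin{gather}
\dot a+a^2+2\sum_{j\ne0}f_j^2=Q_{00},\label{diss}\\
\Big\la\frac1{\hat z(s,\cdot)}\Big\ra\le1+\sqrt{s\,(G_{00}+sQ_{00})}.\label{ir}
\end{gather}
\end{prop}

\begin{proof}
Equation \eqref{ric} is invariant under $(j,k)\mapsto(-j,-k)$. By uniqueness, so is $P$. Hence $f$ is even, $\hat f$ is real, and $\hat z=\exp\int_0^s\hat f>0$.

The $(0,0)$ entry of \eqref{ric} reads
\[
\dot a=Q_{00}+a^2-2\sum_jf_jf_{-j}.
\]
Since $f$ is even, this is \eqref{diss}. In particular $a(s)\le G_{00}+sQ_{00}$.

In \eqref{R} we keep only the term $\dot z\otimes\dot z$, and we evaluate the form at $\check w(s)$. By \eqref{zdot} and the Cauchy--Schwarz inequality,
\[
a(s)\ge\int_0^s\big(\dot z(r)\cdot\check w(s)\big)^2dr\ge\frac1s\big((z(s)-\delta)\cdot\check w(s)\big)^2=\frac{(1-w_0(s))^2}{s}.
\]
Since $w_0=\la1/\hat z\ra$, this proves \eqref{ir}.
\end{proof}

\begin{thm}\label{thm-global}
Let Assumption \ref{assum} hold, let the game be undirected, and let $d\le\min(2,\sigma)$. Then $T_c=\infty$. Consequently, for every $T>0$, the Nash system \eqref{nash} on $\Z^d$ has a solution which defines a closed-loop equilibrium, and all the conclusions of Theorem \ref{thm-sharp}(i) hold.
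\end{thm}

\begin{proof}
Suppose that $T_c<\infty$, and write $\zeta:=z(T_c)$. By Lemma \ref{lem-zero}, $|\zeta_k|\le C\beta_k$ and $\hat\zeta(\xi_0)=0$ for some $\xi_0$. By Proposition \ref{prop-ir} and Fatou's lemma,
\begin{equation}\label{fatou}
\hat\zeta\ge0,\qquad\la1/\hat\zeta\ra_\infty<\infty .
\end{equation}
Using $\hat\zeta\ge0$ and $\hat\zeta(\xi_0)=0$, we get for every $\eta$
\begin{align*}
\hat\zeta(\xi_0+\eta)&\le\hat\zeta(\xi_0+\eta)+\hat\zeta(\xi_0-\eta)-2\hat\zeta(\xi_0)\\
&=-2\sum_k\zeta_ke^{\mathrm ik\cdot\xi_0}\big(1-\cos(k\cdot\eta)\big)\le C\sum_k\beta_k\min\big(1,|k|^2|\eta|^2\big).
\end{align*}
Let $|\eta|\le\frac12$, and split the last sum at $|k|=1/|\eta|$. If $d=1$ and $\sigma\ge1$, the sum is at most $C|\eta|$. If $d=2$ and $\sigma\ge2$, it is at most $C|\eta|^2\log(1/|\eta|)$. In both cases its reciprocal is not integrable near $\eta=0$. This contradicts \eqref{fatou}.

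The remaining assertions follow from Lemma \ref{lem-verif} and Theorem \ref{thm-sharp}.
\end{proof}

\begin{rem}
(i) The explicit weight constructed in \cite{CR} decays like $|k|^{-2}$ on $\Z$. This is the borderline case $d=\sigma=1$, which the theorem includes.

(ii) The reflection symmetry cannot be dropped. Take $d=1$, $Q=0$ and $G=g\otimes g$, where $g\cdot x=x_0+2x_1$. For $s<1$, set $z=\delta+sg$ and $R=(1+s)\,g\otimes g$. The inverse $w$ of $z$ is supported in $\{k\ge0\}$, with $w_0=1/(1+s)$. Hence \eqref{R} and \eqref{zdot} hold, and $(w\otimes w)*R$ solves \eqref{ric}. Since $\hat z(s,-\pi)=1-s$, we have $T_c=1$.
\end{rem}

\section{The condensation of monotone games}\label{sec-cond}

We finally show that \eqref{crit} is sharp, even for monotone costs. We add to a monotone cost a large term which does not involve the player's own state. Such a term does not affect \eqref{mon}, but it changes the closed-loop equilibrium.

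\begin{thm}\label{thm-cond}
Let $d>\min(2,\sigma)$. There is an undirected game which satisfies Assumption \ref{assum} and \eqref{mon}, has $Q=0$, has finite range if $d\ge3$, and has the following property. There is $T_0<\infty$ such that, for every $T\ge T_0$, some $c>0$ and all large $N$, the equilibrium on $\Lambda_N$ satisfies
\begin{gather*}
cN^d\le\Var(X^0_T)\le c^{-1}N^d,\qquad J^0\ge cN^d,\\
\frac1{N^{2d}}\sum_{i,j\in\Lambda_N}\Corr(X^i_T,X^j_T)\ge c .
\end{gather*}
In particular, $T_c\le T_0$.
\end{thm}

\begin{proof}
{\it Step 1. The game.} We choose an even probability $p$ on $\Z^d$ with $p_0=0$.
\begin{itemize}
\item If $d\ge3$, let $p$ be uniform on the nearest neighbors of $0$, and put $\theta:=2$.
\item Otherwise $\sigma<d\le2$. Let $p_k$ be proportional to $\beta_k$ for $k\ne0$, and put $\theta:=\sigma$.
\end{itemize}
The function $h:=1-\hat p$ satisfies $h(\xi)\ge c|\xi|^\theta$ on $\T^d$. In the second case this follows, for small $\xi$, by keeping only the terms $|k|\le1/|\xi|$ in $h=\sum_kp_k(1-\cos(k\cdot\xi))$. Since $\theta<d$,
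\[
W:=\la1/h\ra_\infty<\infty .
\]
Moreover, for every continuous $\varphi$,
\begin{equation}\label{riemann}
\lim_{N\to\infty}\frac1{N^d}\sum_{\xi\ne0}\frac{\varphi(\xi)}{h(\xi)}=\Big\la\frac\varphi h\Big\ra_\infty,
\end{equation}
because the region $|\xi|\le r$ contributes $O(r^{d-\theta})$ to both sides.

Set
\[
\rho:=1+\frac{\hat p}{\la\hat p^2\ra_\infty},\qquad\e:=\frac1{1+W\|\rho\|_\infty}.
\]
Then $\la h\ra_\infty=\la\rho\ra_\infty=1$ and $\la h\rho\ra_\infty=0$. Define real even sequences $b$ and $g$ by
\[
\hat b:=1-h\,(1+W\rho),\qquad\hat g:=h+\e\hat b=\e+h\big(1-\e(1+W\rho)\big).
\]
These symbols are quadratic polynomials in $\hat p$. So $\|b\|_\beta$ and $\|g\|_\beta$ are finite, and $b,g$ are finitely supported if $d\ge3$. Furthermore,
\begin{equation}\label{bg}
b_0=0,\qquad\hat b(0)=1,\qquad\la\hat b/h\ra_\infty=-1,\qquad g_0=1,\qquad\hat g\ge\e .
\end{equation}
For a constant $K$ to be fixed in Step 3, we take
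\[
Q:=0,\qquad G:=g\otimes g+K^2\,b\otimes b .
\]
By \eqref{bg}, $G_{0k}=g_k$, so \eqref{mon} holds for every $K$.

{\it Step 2. Bounds independent of $K$.} We work on $\Lambda_N$ and drop the superscript. The integer $N$ is large, depending on $K$, but the constants do not depend on $K$. We have
\[
a(0)=\la\hat g\ra_N^2+K^2\la\hat b\ra_N^2\longrightarrow1\qquad\text{as }N\to\infty,
\]
so we may assume that $a(0)\le2$. Then \eqref{diss} gives
\begin{equation}\label{abound}
a(s)\le\min(2,1/s),\qquad\int_0^\infty\la\hat f^2\ra_N\,ds\le2 .
\end{equation}
Since $R\ge\pi_NG$ by \eqref{R}, identity \eqref{zdot} gives
\begin{equation}\label{moments}
\la\hat g/\hat z\ra_N^2+K^2\la\hat b/\hat z\ra_N^2\le a .
\end{equation}

Let $v$ be orthogonal to $\pi_Ng$ and $\pi_Nb$. By \eqref{R} and \eqref{zdot},
\[
\dot z(s)\cdot v=\int_0^s\big(\dot z(r)\cdot v\big)\big(\dot z(r)\cdot\check w(s)\big)\,dr .
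\]
By Gr\"onwall's inequality, $\dot z\cdot v=0$. Thus, on the discrete frequencies, $\hat z=1+y_1\hat g+y_2\hat b$ for some real numbers $y_1(s),y_2(s)$. Substituting $1=\hat b+h(1+W\rho)$, we rewrite this as
\begin{equation}\label{form}
\hat z=\lambda\,\hat b+h\,(m+W\rho),
\end{equation}
where $m:=1+y_1$ and $\lambda:=1+\e y_1+y_2=\hat z(s,0)>0$. The right-hand side of \eqref{form} is defined on all of $\T^d$, and its average there is $m$.

The space $E:=\operatorname{span}\{1,h,\hat b\}$ is finite-dimensional and consists of continuous functions. So the Riemann sums of $\varphi$ and $|\varphi|$ converge uniformly on its unit sphere. Hence there is $C_1$ such that, for all large $N$ and all $\varphi\in E$,
\[
\|\varphi\|_\infty\le C_1\la|\varphi|\ra_N,\qquad\big|\la\varphi\ra_N-\la\varphi\ra_\infty\big|\le\tfrac12\la|\varphi|\ra_N .
\]
Since $\hat z>0$ on the discrete frequencies, it follows that $\frac12\la\hat z\ra_N\le m\le2\la\hat z\ra_N$, and that
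\[
\frac d{ds}\la\hat z\ra_N=\la\hat f\hat z\ra_N\le C_1\la\hat f^2\ra_N^{1/2}\la\hat z\ra_N .
\]
By \eqref{abound}, this gives $\la\hat z\ra_N\le e^{C_1\sqrt{2s}}$. In the other direction, Jensen's inequality, \eqref{bg}, \eqref{abound} and \eqref{moments} give
\[
\frac{\e}{\la\hat z\ra_N}\le\e\,\la1/\hat z\ra_N\le\la\hat g/\hat z\ra_N\le s^{-1/2}.
\]
Altogether,
\begin{equation}\label{mbound}
\tfrac12\e\sqrt s\le m(s)\le2e^{C_1\sqrt{2s}} .
\end{equation}

{\it Step 3. The zero frequency.} As $\ell\to\infty$, the ratio $\ell/(\ell+W\rho)$ tends to $1$ uniformly on $\T^d$. By \eqref{riemann} and \eqref{bg}, there is therefore $m_0>W\|\rho\|_\infty$ such that, for all large $N$,
\begin{equation}\label{negative}
\frac1{N^d}\sum_{\xi\ne0}\frac{\hat b}{h\,(\ell+W\rho)}\le-\frac1{2\ell}\qquad\text{for all }\ell\ge m_0 .
\end{equation}
We now fix
\[
T_0:=1+(2m_0/\e)^2,\qquad M:=2e^{C_1\sqrt{2T_0}},\qquad K:=6M .
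\]
Let $s\in[T_0-1,T_0]$. Then $m_0\le m\le M$ by \eqref{mbound}. For $\xi\ne0$, the number $D:=h\,(m+W\rho)$ is positive, and \eqref{form} gives
\[
\frac{\hat b}{D}-\frac{\hat b}{\hat z}=\frac{\lambda\,\hat b^2}{D\,\hat z}\ge0 .
\]
We separate the frequency $\xi=0$, and use \eqref{abound}, \eqref{moments} and \eqref{negative}:
\[
-\frac1{4M}\le-\frac{\sqrt2}{K}\le\Big\la\frac{\hat b}{\hat z}\Big\ra_N\le\frac1{N^d\lambda}-\frac1{2M}.
\]
We conclude that
\begin{equation}\label{condensate}
\hat z(s,0)\le4MN^{-d}\qquad\text{for all }s\in[T_0-1,T_0].
\end{equation}

{\it Step 4. Conclusion.} Let $T\ge T_0$ and $\bar X:=N^{-d}\sum_jX^j_T$. By \eqref{cov} and \eqref{condensate},
\[
\Var(X^0_T)\ge\Var(\bar X)=N^{-d}\,\hat\Sigma(T,0)\ge\frac{N^d}{16M^2}.
\]
By \eqref{abound} and \eqref{moments}, $\la1/\hat z\ra_N^2\le2/\e^2$ at all times. Hence
\[
\Var(X^0_T)=\int_0^T\la\hat z^{-2}\ra_N\,ds\le N^d\int_0^T\la1/\hat z\ra_N^2\,ds\le\frac{2T}{\e^2}N^d .
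\]
The average correlation equals $\Var(\bar X)/\Var(X^0_T)$, so it is at least $\e^2/(32M^2T)$. The cost satisfies
\[
J^0\ge\tfrac12\la\hat g^2\,\hat\Sigma(T,\cdot)\ra_N\ge\tfrac12\e^2\Var(X^0_T).
\]
Finally, the variance at the horizon $T_0$ is unbounded in $N$. By \eqref{decay}, this forces $T_c\le T_0$.
\end{proof}

\begin{rem}
(i) The order $N^d$ is the largest possible. By \eqref{ir} and the computation in Step 4, $\Var(X^0_T)\le CN^d$ for every undirected game.

(ii) The effect is specific to closed-loop play. In the game above, let $\Gamma$ be the convolution on $\Lambda_N$ with symbol
\[
\gamma:=\la\hat g\ra_N\,\hat g+K^2\la\hat b\ra_N\,\hat b .
\]
For large $N$ we have $\gamma\ge\e/2$. By convexity, open-loop equilibria are characterized by $\alpha_t=-\Gamma\,\E_t[X_T]$, where $\E_t$ is the conditional expectation given the noise up to time $t$. Then $\alpha$ is a martingale, so $\E_t[X_T]=(I+(T-t)\Gamma)^{-1}X_t$. The covariance of $X_T$ has symbol $T/(1+T\gamma)\le T$. Hence the open-loop costs are bounded in $N$, and $\Var(\bar X)\le TN^{-d}$.
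\end{rem}

\appendix

\section{Proofs of some technical results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-verif}]
(i) Put $(Fx)_j:=f\cdot\tau_jx$, so that $D_ju^j=(Fx)_j$ and $D_ju^0=(Px)_j$. In matrix notation, \eqref{ric} reads
\[
\dot P=Q+f\otimes f-F^\top P-PF .
\]
Evaluating at $x$ gives \eqref{nash} for $i=0$. The other equations follow by translation.

Let player $0$ use any progressively measurable control $v$ with $\E\int_0^Tv_t^2\,dt<\infty$, while the others keep their feedbacks. Since $\|f\|_{\ell^1}$ is bounded, Picard iteration gives a unique state process with $\sup_j\E\sup_t|X^j_t|^2<\infty$. We apply It\^o's formula to each product $P_{jk}(T-t)X^j_tX^k_t$, take expectations, and sum over $j,k$. The series converge absolutely, and we obtain
\[
J^0=u^0(0,X_0)+\frac12\,\E\int_0^T\big|v_t+f(T-t)\cdot X_t\big|^2dt .
\]
Thus the proposed feedback is a best response. The same argument applies to every player and every initial time.

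(ii) Let $V=(V^i)_i$ be the difference of two such solutions, as a function of $s=T-t$. Then $V(0,\cdot)=0$, both $V$ and $DV$ have polynomial growth, and
\[
|\partial_sV-\tfrac12\Delta V|\le C(1+|x|)\,|DV| .
\]
For $0\le s\le1/L$, put $\varphi:=\exp(-(1+Ls)(1+|x|^2))$, so that $|D\varphi|\le4|x|\varphi$. We test the inequality with $V\varphi$. Integration by parts is justified by a cutoff and the polynomial growth. It gives
\begin{align*}
\frac d{ds}\int|V|^2\varphi\,dx\le{}&-\int|DV|^2\varphi\,dx+C'\int(1+|x|)\,|V|\,|DV|\,\varphi\,dx\\
&-L\int(1+|x|^2)\,|V|^2\varphi\,dx ,
\end{align*}
with $C'$ independent of $L$. For $L\ge C'^2/2$, the right-hand side is nonpositive by Young's inequality. So $V=0$ on $[0,1/L]$, and repeating the argument gives $V=0$ on $[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahuja} S. Ahuja, Wellposedness of mean field games with common noise under a weak monotonicity condition, \emph{SIAM J. Control Optim.} 54 (2016), 30--48.

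\bibitem{BK} T. H. Berlin and M. Kac, The spherical model of a ferromagnet, \emph{Phys. Rev.} 86 (1952), 821--835.

\bibitem{CF} K. L. Chung and W. H. J. Fuchs, On the distribution of values of sums of random variables, \emph{Mem. Amer. Math. Soc.} 6 (1951).

\bibitem{CJR} M. Cirant, J. Jackson and D. F. Redaelli, A non-asymptotic approach to monotone stochastic differential games with many players, arXiv:2505.01526.

\bibitem{CR} M. Cirant and D. F. Redaelli, Some remarks on linear-quadratic closed-loop games with many players, \emph{Dyn. Games Appl.}; arXiv:2401.06534.

\bibitem{CR2} M. Cirant and D. F. Redaelli, On the unimportance of distant players in sparse stochastic differential network games, arXiv:2604.27157.

\bibitem{FFI} Y. Feng, J.-P. Fouque and T. Ichiba, Linear-quadratic stochastic differential games on directed chain networks, arXiv:2003.08840.

\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976), 79--95.

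\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou and J. Zhang, Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity, \emph{Ann. Probab.} 50 (2022), 2178--2217.

\bibitem{LS} D. Lacker and A. Soret, A case study on stochastic games on large graphs in mean field and sparse regimes, \emph{Math. Oper. Res.} 47 (2022), 1530--1565.

\bibitem{MW} N. D. Mermin and H. Wagner, Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models, \emph{Phys. Rev. Lett.} 17 (1966), 1133--1136.

\bibitem{NT} E. Neuman and S. Tuschmann, Stochastic games on large sparse graphs, arXiv:2602.15557.

\bibitem{R1} D. F. Redaelli, Short-time existence and uniqueness for some infinite-dimensional Nash systems, \emph{SIAM J. Math. Anal.}

\bibitem{R2} D. F. Redaelli, Long-time and large-population limits of displacement monotone linear-quadratic Nash systems, arXiv:2609.31091.

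\end{thebibliography}

\end{document}
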